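# Octahedral webs of spheres

Claude

*Autonomous unpublished manuscript*

**Abstract**

The Blaschke–Bol problem asks for all webs of circles in the plane that are diffeomorphic to three families of parallel lines. We solve the corresponding problem in every dimension $n\ge3$: we find all analytic webs of $n+1$ families of spheres that are diffeomorphic to a web of parallel hyperplanes. Apart from the classical webs of hyperplanes in the three spaces of constant curvature, there are exactly four in each dimension, up to Möbius transformations.

We also solve the problem in Lie geometry, where the spheres have a common tangent sphere instead of a common point. Here there are no exceptions. In the plane this says that the addition law behind checkerboard incircular nets of lines has no further analogues for circles. The proofs rest on a converse of Abel's theorem for traces that vanish only on a quadric.

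## 1 Introduction

Many nets of discrete differential geometry are samples of an addition law. The checkerboard incircular nets (IC-nets) of Akopyan and Bobenko [3] are an example. Their lines lie on a quartic curve in the space of oriented lines, and four lines of this curve touch a circle when their parameters add up to zero [8, 9]. The oldest examples are the triangular nets of lines of Graf and Sauer [11] and the tetrahedral–octahedral grids of planes of Sauer [17], which Bartsch [5] extended to higher dimensions. Sauer's grids return in [4] as spatial extensions of IC-nets. For lines and planes all such laws are known, and they come from curves of genus one.

For circles and spheres the question is much harder. Blaschke and Bol [7, p. 31] posed it for circles in 1938. The planar examples are numerous and varied [15, 18]. Classifications have been obtained for three pencils [13] and for polar curves of degree three [1, 2]. In space, webs formed by pencils of spheres were studied by Erdoğan [10] and by Lazareva and Shelekhov [14]. To our knowledge no classification for arbitrary families of spheres was known in any dimension $n\ge 3$.

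We give this classification in Theorem 2.1. Besides Sauer's webs there are three webs that express the Pythagorean theorem in the three spaces of constant curvature, and one web attached to a spheroid of eccentricity $1/\sqrt2$. Theorem 2.2 is the counterpart for tangency. It shows that the Laguerre geometries used in [3, 8, 9] are the only setting, within Lie geometry, for addition laws of inscribed circles and spheres.

The main step is to show that the spheres of the web fill an algebraic curve of the least possible degree. In Section 3 we prove this for $n\ge4$, for any number of families, by restricting the web to complex isotropic planes. The three-dimensional quadric contains no planes, and in Section 4 we use instead the monodromy around the envelopes of the families. The idea of studying a web through its singular set goes back to Shelekhov, see [1, 13]. In Section 5 we find all curves that can occur.

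All our webs are real analytic. We do not treat the planar Blaschke–Bol problem. Nor do we classify the larger class of spatial webs that are only required to cut a hexagonal web on each leaf.

## 2 Webs of spheres

### 2.1 Main theorems

Let $V$ be a real vector space of dimension $n+2$, $n\ge3$, with a nondegenerate symmetric form $\langle\cdot,\cdot\rangle$. Let $Q\subset P(V)$ be the quadric of null vectors. We use the same letter for a vector and the point it represents. There are two cases (see [6, 9]).

- **(M)** The signature is $(n+1,1)$ and $Q=\mathbb R^n\cup\infty$. A *sphere* is a point $s$ with $\langle s,s\rangle>0$, and $s^\perp\cap Q$ is the set of its points. Hyperplanes count as spheres.
- **(L)** The signature is $(n,2)$ and $Q$ is the Lie quadric of oriented spheres in $\mathbb R^{n-1}$. A *sphere* is a point $s\in Q$, and $s^\perp\cap Q$ is the set of spheres in oriented contact with $s$.

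In both cases $s$ and $\tilde s$ are called *tangent* if $\langle s,\tilde s\rangle^2=\langle s,s\rangle\langle\tilde s,\tilde s\rangle$.

**Definition 2.1.** A *$d$-web of spheres* at $x_0\in Q$ consists of $d\ge2$ analytic arcs of spheres $s_i(t)$ such that $\langle s_i(0),x_0\rangle=0$, $\langle s_i'(0),x_0\rangle\ne0$, and no two of the spheres $s_i(0)$ are tangent.

The equations $\langle s_i(t_i),x\rangle=0$ define functions $t_i(x)$ near $x_0$, whose level sets are the leaves of the web. The *polar curve* $C$ is the Zariski closure of the union of the arcs in the complexification of $P(V)$. A priori it may have dimension greater than one.

**Definition 2.2.** An *abelian relation* is a collection of analytic forms $\omega_i=f_i(t)\,dt$ with $\sum f_i(t_i)\,dt_i=0$ on $Q$. It is *complete* if no $\omega_i$ is zero. A web is *octahedral* if $d=n+1$, any $n$ of the differentials $dt_i$ are independent, and there is a nonzero abelian relation.

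The relation of an octahedral web is complete and unique up to a factor. After moving the base point and changing the parameters, it reads
$$t_0+t_1+\dots+t_n=0 .$$
Thus octahedral webs are those that are locally diffeomorphic to $n+1$ families of parallel hyperplanes in general position. They are also called regular or parallelizable.

**Theorem 2.1.** *Let $n\ge3$. After a Möbius transformation, every octahedral web of spheres in $\mathbb R^n$ is a piece of one of the following webs.*

*(i) (Sauer webs) A web of hyperplanes of Euclidean, spherical or hyperbolic space, taken in a conformal model, whose polar curve has degree $n+1$ and arithmetic genus one.*

*(ii) (Pythagorean webs) In one of these three spaces fix a point $O$ and $n$ mutually orthogonal hyperplanes through it. The web consists of the spheres centered at $O$ and the hypersurfaces equidistant from these hyperplanes. Equivalently, it is cut out by the hyperplanes $x_i=\mathrm{const}$, $0\le i\le n$, on one of the quadrics*
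$$x_0=\sum_{i=1}^n x_i^2,\qquad x_0^2+\sum_{i=1}^n x_i^2=1,\qquad x_0^2-\sum_{i=1}^n x_i^2=1. \tag{1}$$

*(iii) (Spheroid web) The hyperplanes $x_i=\mathrm{const}$, $1\le i\le n-1$, in $\mathbb R^n$, together with the following family of spheres, counted twice:*
$$x_1^2+\dots+x_{n-1}^2+(x_n-\tau)^2=1-\tau^2. \tag{2}$$

*Conversely, these webs are octahedral wherever they are real and in general position. The four webs in (ii) and (iii) are pairwise inequivalent, and none of them is a Sauer web.*

In case (L), a web in $\mathbb R^k$, $k=n-1$, is octahedral when its $k+2$ spheres touch a common sphere near $x_0$ exactly if their parameters add up to zero.

**Theorem 2.2.** *Let $k\ge2$, and let $k+2$ families of oriented spheres in $\mathbb R^k$ form an octahedral web on the Lie quadric. Then the polar curve lies in a hyperplane, and has degree $k+2$ and arithmetic genus one. Hence a Lie transformation maps all spheres of the web to oriented hyperplanes of Euclidean, hyperbolic or elliptic space.*

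The last sentence follows because the three types of hyperplane sections of the Lie quadric are the spaces of oriented hyperplanes of these geometries [9]. We prove both theorems in Section 5.

### 2.2 Construction of the webs

The webs (i) are octahedral by Abel's theorem (Theorem 2.3 below). For the webs (ii), the abelian relation is the differential of (1). In dimension two these are the webs of Balabanova and Lazareva, see [15], and we claim no novelty for this elementary construction.

For (iii) put $\rho^2=x_1^2+\dots+x_{n-1}^2$. Equation (2) becomes $\tau^2-x_n\tau+\frac12(|x|^2-1)=0$. It has two real roots $\tau_\pm$ inside the spheroid $\rho^2+x_n^2/2=1$, which is the envelope of the family. By Vieta's formulas,
$$x_1^2+\dots+x_{n-1}^2+\tau_+^2+\tau_-^2=1 .$$
Since $\tau_++\tau_-=x_n$, the web is in general position at generic points, and so it is octahedral. An ellipse of the same eccentricity occurs in a planar web of Nilov [15].

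The polar curves in (ii) and (iii) span $P(V)$, whereas those in (i) lie in a hyperplane. In (iii) the curve contains a conic. In (ii) it consists of $n+1$ lines through a point, which is null, timelike or spacelike for the three quadrics (1) respectively. This proves the last paragraph of Theorem 2.1.

*Remark 1.* For $n=3$ the spheres with $t_i\in h\mathbb Z$ cut a domain into curved tetrahedra and octahedra. In case (L) with $k=2$, put
$$\ell_{2i}=s_0(ih),\quad \ell_{2i+1}=s_1(-ih),\quad m_{2j}=s_2(-jh),\quad m_{2j+1}=s_3(jh).$$
Then the circles $\ell_i,\ell_{i+1},m_j,m_{j+1}$ touch a common circle whenever $i+j$ is even. By Theorem 2.2, every net of circles obtained in this way is a Lie transform of a checkerboard IC-net of lines in a plane of constant curvature.

### 2.3 The linear case and two lemmas

From now on we complexify $V$, $Q$ and the arcs. Since $n\ge3$, every hyperplane section of $Q$ is an irreducible quadric of rank at least $n$ and spans its hyperplane. Also, $Q$ contains no linear space of dimension $n-1$. Hence the points $x\in Q$ for which $x^\perp$ contains a given line form a set of codimension two.

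Suppose that a hyperplane meets several curve germs carrying 1-forms. The intersection points are functions of the hyperplane, and the sum of the pulled-back forms is called the *trace*. We use the following classical result, see [12] and [16, Chapters 3 and 4].

**Theorem 2.3** (Abel's theorem and its converse)**.** *Let $d$ smooth curve germs in $\mathbb{CP}^r$ meet a hyperplane transversally at distinct points and carry nonzero holomorphic 1-forms. The trace vanishes for all nearby hyperplanes if and only if the germs lie on a reduced curve of degree $d$ and the forms are restrictions of an abelian differential on it.*

An abelian differential is a section of the dualizing sheaf. In particular it is a rational form.

**Lemma 2.4.** *For an octahedral web one of the following holds:*

*(a) $C$ lies in a hyperplane and is a curve of degree $n+1$ and arithmetic genus one;*

*(b) at a generic point $x$ the vectors $s_0(t_0),\dots,s_n(t_n)$ are linearly independent.*

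*Proof.* We have $dt_i=-c_i\langle s_i,dx\rangle$ with $c_i=1/\langle s_i',x\rangle$. So any $n$ of the vectors $s_i$ are independent modulo $x$, and the relation $\sum dt_i=0$ means that $\sum c_is_i=\lambda x$ for some function $\lambda$. Where $\lambda\ne0$, the $s_i$ span $x^\perp$, which gives (b).

Let $\lambda\equiv0$. Then the span $S$ of the $s_i$ has dimension $n$. Applying $\partial_i-\partial_j$ to $\sum c_ks_k=0$ gives $c_is_i'-c_js_j'\in S$. Hence the hyperplane $E=S+\mathbb C s_k'$ does not depend on $k$. Choosing $k\ne i,j$ shows that $E$ is constant along $\partial_i-\partial_j$. So $E$ is constant and contains all the arcs.

The map $x\mapsto x^\perp\cap E$ is a local biholomorphism, because $t_1,\dots,t_n$ factor through it. By Theorem 2.3, $C$ has degree $n+1$ and carries an abelian differential. The abelian relation is complete and unique up to a factor. Therefore $C$ is connected and has arithmetic genus one. □

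**Lemma 2.5.** *Suppose that the polar curve $C$ of a web has dimension one.*

*(a) For generic $x\in Q$ the hyperplane $x^\perp$ meets $C$ transversally, and any two intersection points are functionally independent functions of $x$.*

*(b) If $K,\tilde K$ are irreducible components of $C$, then a generic pair in $K\times\tilde K$ is not tangent, unless $K=\tilde K$ is a line.*

*In particular, for generic $x$ no two points of $x^\perp\cap C$ are tangent.*

*Proof.* (a) Each tangent line of $C$ lies in $x^\perp$ only for a set of $x$ of codimension two. This gives transversality. The level sets of an intersection point $s(x)$ are open pieces of the sections $s^\perp\cap Q$, and such a piece determines $s$. This gives independence.

(b) For $K\ne\tilde K$ this is part of Definition 2.1. Suppose that all pairs of points of $K$ are tangent, and let $s(t)$ be a real arc in $K$. In case (M) normalize $\langle s,s\rangle=1$. Then $\langle s(t),s(\tilde t)\rangle=1$, so the vectors $s(t)-s(0)$ span a real totally isotropic space, which has dimension at most one. In case (L) the vectors $s(t)$ span a real totally isotropic space, which has dimension at most two. In both cases $K$ is a line. □

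## 3 A converse of Abel's theorem on quadrics

An abelian relation of a web of spheres says that a trace vanishes on the hypersurface $Q$ in the space of all hyperplanes. This is weaker than the hypothesis of Theorem 2.3, but for $n\geq4$ it is still enough.

**Theorem 3.1.** *Let $n\ge4$. If a $d$-web of spheres has a complete abelian relation, then $C$ is a curve of degree $d$, and the forms $\omega_i$ are restrictions of one rational form on $C$.*

The rational form need not be an abelian differential, as the webs (ii) and (iii) show. We begin with a fact from linear algebra.

**Lemma 3.2.** *Let $E$ be a nondegenerate complex quadratic space of dimension at least $2r$, and let $T\subset E$ be an $r$-dimensional subspace that is not totally isotropic. Then a generic member $W$ of any irreducible component of the variety of totally isotropic $r$-spaces pairs nondegenerately with $T$.*

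*Proof.* The determinant of the pairing is $\langle\Lambda^rT,\Lambda^rW\rangle$, and the lines $\Lambda^rW$ span an $SO(E)$-submodule of $\Lambda^rE$. If $\dim E>2r$, then $\Lambda^rE$ is irreducible and we are done. If $\dim E=2r$, this submodule is an eigenspace of the Hodge star, and so is its orthogonal complement. A decomposable eigenvector $\Lambda^rT$ would satisfy $T=T^\perp$. □

*Proof of Theorem 3.1.* Choose a generic point $x$ near $x_0$ and a generic totally isotropic 3-space $W\ni x$ from a fixed component. The plane $P(W)$ lies in $Q$. Consider the projection $\pi:P(V)\dashrightarrow P(W^*)$, $s\mapsto\langle s,\cdot\rangle|_W$.

Two non-tangent spheres in $x^\perp$ span a nondegenerate plane in $x^\perp/x$, a space of dimension $n\ge4$. By Lemma 3.2 with $r=2$, applied to $W/x$, we get the following.

$(*)$ Any finite set of pairwise non-tangent spheres in $x^\perp$ is mapped by $\pi$, for generic $W\ni x$, to distinct points of the line $x^\perp\subset P(W^*)$.

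Thus the projected arcs meet this line at $d$ distinct points. They meet it transversally, since $\langle s_i',x\rangle\ne0$. The lines of $P(W^*)$ are the points of $P(W)\subset Q$, so the trace of the forms $\omega_i$ vanishes for all nearby lines. By Theorem 2.3 the projected arcs lie on a plane curve $\Gamma$ of degree $d$, and the $\omega_i$ come from a rational form on $\Gamma$. In particular $\pi(C)\subset\Gamma$.

Suppose that the Zariski closure $Z$ of one of the arcs has dimension at least two. Take a real smooth point of $Z$ and a real tangent plane $P(T)$ at this point. A real 3-space $T$ is not totally isotropic. By Lemma 3.2 with $r=3$, the map $\pi|_Z$ has rank two for generic $W$. This contradicts $\pi(Z)\subset\Gamma$, so $C$ is a curve.

By Lemma 2.5 and $(*)$, the $\deg C$ points of $x^\perp\cap C$ have distinct images among the $d$ points of $x^\perp\cap\Gamma$. Hence $\deg C=d$. The required form on $C$ is the pullback of the form on $\Gamma$. □

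## 4 Octahedral webs in dimension three

In this section $n=3$, and the web is octahedral and satisfies (b) of Lemma 2.4.

**Theorem 4.1.** *The polar curve $C$ is a curve of degree four, and the forms $\omega_i$ are algebraic. On each component of $C$ other than a line they are restrictions of one rational form.*

### 4.1 Algebraicity

**Lemma 4.2.** *An irreducible surface $H\subset Q$ that contains a two-dimensional family of smooth conics is a hyperplane section.*

*Proof.* Suppose that it is not. Every surface in the three-dimensional smooth quadric is cut out by a hypersurface, here of some degree $k\ge2$. Project $Q$ to $\mathbb P^3$ from a generic point $x\in H$. The hyperplane $x^\perp$ goes to a plane $\Pi$, the lines of $Q$ through $x$ go to the points of a smooth conic $\Omega\subset\Pi$, and $H$ goes to a surface $H'\ne\Pi$.

A generic line of $Q$ through $x$ is transversal to $H$ at $x$, so it meets $H$ again. Hence $\Omega\subset H'$.

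On the other hand, infinitely many of the conics pass through $x$. Their images are lines, and they meet the line of $\Pi$ that is the image of $T_xH$. So $H'$ is the union of a complete one-parameter family of lines meeting this line, and only finitely many of them lie in $\Pi$. Then $H'\cap\Pi$ is a finite union of lines and cannot contain $\Omega$. □

**Lemma 4.3.** *The arcs $s_i$ and the forms $\omega_i$ are algebraic.*

*Proof.* Let $\sum t_i=0$, with the $s_i$ independent at the base point. Fix a small $c$ and put
$$L(a)=\operatorname{span}\big(s_0(a),s_1(c-a)\big),\qquad M(b)=\operatorname{span}\big(s_2(b),s_3(-c-b)\big).$$
The sections $L(a)^\perp\cap Q$ and $M(b)^\perp\cap Q$ are smooth conics, since the spheres are not tangent. Each of the two families sweeps the surface germ $H=\{t_0+t_1=c\}$.

Let $\mathcal L$ be the Zariski closure of the arc $L(a)$ in the Grassmannian. For $L$ near $L(0)$ and small $b$, the space $(L+M(b))^\perp$ is a single point $y(L,b)$. The condition $y(L,b)\in Q$ is the vanishing of a Gram determinant, so it holds for all $L\in\mathcal L$ near $L(0)$. Then $y(L,b)$ lies on $M(b)^\perp\cap Q$, and hence on $H$. As $b$ varies, it traces an arc of the conic $L^\perp\cap Q$.

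It follows that the conics of $\mathcal L$ sweep an irreducible algebraic surface containing $H$. This surface is not a section $h^\perp\cap Q$, because $h$ would lie in $L(0)\cap M(0)=0$. By Lemma 4.2, $\mathcal L$ is a curve. So the lines $P(L)$, $L\in\mathcal L$, sweep an irreducible variety $R_c$ of dimension at most two that contains the arc $s_0$.

Suppose that the closure $Z$ of this arc is not a curve. Then $Z=R_c$ for all small $c$, and $Z$ contains the two-parameter family of lines joining $s_0(t_0)$ to $s_1(t_1)$. So $Z$ is a plane, and it contains the arc $s_1$. By symmetry it also contains $s_2$ and $s_3$, contrary to (b) of Lemma 2.4. Thus all four arcs are algebraic.

Now take algebraic parameters $t_i$ on the arcs. The ratio $f_0(t_0)/f_1(t_1)$ is determined by the linear dependence between the $dt_i$, so it is an algebraic function of $x$. Restricting it to a conic $t_1,t_2=\mathrm{const}$ shows that $f_0$ is algebraic. The same holds for the other $f_i$. □

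### 4.2 Monodromy around envelopes

Let $\Sigma\subset C$ be the finite set consisting of the singular points of $C$ and the poles and branch points of the forms $\omega_i$. Let $Q^\circ$ be the set of $x\in Q$ for which $x^\perp$ meets $C$ transversally and misses $\Sigma$.

A *weighting* at $x\in Q^\circ$ assigns a germ of a 1-form on $C$, its *weight*, to each point of $x^\perp\cap C$. It is *balanced* if its trace vanishes on $Q$ near $x$. The abelian relation gives a balanced weighting, with weight zero at the points that do not belong to the web. Its continuations along paths in $Q^\circ$ are again balanced, and we call them *admissible*.

Let $K$ be a component of $C$ that is not a line. We call $K$ *complete* if all admissible weights on $K$ are germs of one rational form. This form is then nonzero, so all points of $x^\perp\cap K$ belong to the web. To prove Theorem 4.1 we must show that every such $K$ is complete.

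**Lemma 4.4.** *Suppose that for some $x_1\in Q^\circ$ two points $s^+,s^-$ of $x_1^\perp\cap K$ lie in a disc $\Delta\subset K\setminus\Sigma$, and that in every admissible weighting at $x_1$ their weights are germs of the same form on $\Delta$. Then $K$ is complete.*

*Proof.* Let $Y$ be the variety of triples $(x,s,\tilde s)$, where $x\in Q^\circ$ and $s\ne\tilde s$ are points of $x^\perp\cap K$. It is an unramified covering of $Q^\circ$. By Lemma 2.5, each component of $Y$ dominates $(K\setminus\Sigma)^2$, and the generic fibre is an open subset of a smooth conic. So $Y$ is irreducible, and its map to $(K\setminus\Sigma)^2$ is surjective on fundamental groups.

Hence any triple $(x,s,\tilde s)$ can be joined to $(x_1,s^+,s^-)$ by a path along which $s$ and $\tilde s$ follow prescribed homotopy classes. Every continuation of the weight at $s$ into $\Delta$ therefore equals every continuation of the weight at $\tilde s$. So the weights are germs of one single-valued algebraic form. □

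Let $s(t)$ parametrize $K$ locally. The *characteristic*
$$\chi(t)=Q\cap s(t)^\perp\cap s'(t)^\perp$$
is a conic, possibly degenerate, and it determines the tangent line of $K$. So some component of it moves with $t$ and sweeps an irreducible surface $D$. We call $D$ an *envelope* of $K$.

In case (L) the characteristic is a pair of lines through $s(t)$. They coincide exactly when $s'$ is null, and then they are the tangent line of $K$.

Suppose that, for $x$ in an open subset of $D$, the hyperplane $x^\perp$ touches $C$ at a nonconstant point $z(x)$. Differentiating $\langle z,x\rangle=0$ along $D$ gives
$$T_xD=\operatorname{span}(x,z)^\perp . \tag{3}$$

**Lemma 4.5.** *If $K$ has an envelope $D$ that is not a hyperplane section, then $K$ is complete.*

*Proof.* Let $x\in D$ be generic. Then $x^\perp$ misses $\Sigma$ and contains no component of $C$. Let $z_1,\dots,z_r$ be the points where it touches $C$. None of them is constant on $D$, so by (3) they lie on one line through $x$.

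*Clusters.* When $x$ leaves $D$, the point $z_k$ splits into a *cluster* of $m_k\geq 2$ points. The incidence variety $\{(x,s):\langle s,x\rangle=0,\ s\in C\}$ is smooth at $(x,z_k)$, since $x\ne z_k$. Hence a small loop $\sigma$ around $D$ permutes each cluster cyclically. It fixes the other points and their weights.

The vectors $z_k,z_k',\dots,z_k^{(m_k-1)}$ are orthogonal to a level curve of $z_k$ in $D$, so they span at most three dimensions. They do not span the linear hull of their component of $C$, so at a generic point they are independent. Thus $m_k\le3$, and if $m_k=3$ the component is not a plane curve.

A balanced weighting supported on one cluster is zero. For $m_k=2$ this is Lemma 2.5(a). For $m_k=3$ it suffices to show that the three points are functionally independent. Otherwise the third is constant along the smooth conic on which the first two are constant, and so the three points are collinear. The generic secant of the component would then be a trisecant, which happens only for plane curves.

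By Lemma 4.4, it remains to show that in an admissible weighting the weights within each cluster are germs of one form.

*Case (M).* We claim that $r=1$. Otherwise $z_1$ and $z_2$ are tangent, since their span contains $x$, which is orthogonal to both. By Lemma 2.5(b), $z_2$ is a function of $z_1$ on $D$. A level curve of $z_1$ then lies on the line $z_1z_2$. So this line lies in $Q$ and $z_1$ is null, which is false.

Thus the difference between a weighting and its continuation along $\sigma$ is balanced and supported on one cluster. It vanishes, as required.

*Case (L).* The level curve of $z_k$ through $x$ is the line $xz_k$, which is the same for all $k$. So $D$ is swept by lines $\ell(t)\subset Q$ carrying distinct points $z_1(t),\dots,z_r(t)$ with $z_k'\perp\ell$. The space $\ell^\perp/\ell$ is one-dimensional and nondegenerate. Identify it isometrically with $\mathbb C$, and let $\nu_k$ be the class of $z_k'$.

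For a section $x(t)$ of $\ell(t)$ we have $x'\in\ell^\perp$. Denoting the class of $x'$ by $\nu(x)$, we get
$$\langle z_k'',x\rangle=-\langle z_k',x'\rangle=-\nu_k\,\nu(x). \tag{4}$$
Hence $m_k=2$ if $\nu_k\ne0$, and $m_k=3$ if $\nu_k=0$. The second case occurs for at most one $k$, because $\ell$ is not constant.

The difference between a weighting and its continuation along $\sigma^2$ is supported on the triple cluster, if there is one. So the weights in that cluster agree.

For a double cluster $\{z_k^+,z_k^-\}$ let $\eta_k=g_k(t)\,dt$ be the difference of its two weights. Subtracting the continuation along $\sigma$ and integrating, we obtain
$$\sum_k\int_{z_k^-}^{z_k^+}\eta_k=0, \tag{5}$$
where the sum is over the double clusters. The constant of integration is zero because the sum tends to zero at $D$.

Take a generic $x\in\ell(t)$ and a curve $x+\varepsilon w+O(\varepsilon^2)$ in $Q$ transversal to $D$. The points $z_k^\pm$ have the parameters
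$$t\pm\sqrt{-2\varepsilon\langle z_k,w\rangle/\langle z_k'',x\rangle}+O(\varepsilon).$$
On the two-dimensional vector space $\ell$ the functional $\langle\cdot,w\rangle$ is a nonzero multiple of $\det(\cdot,x)$. By (4), the leading term of (5) gives
$$\sum_k\pm\, g_k(t)\,\nu_k^{-1/2}\sqrt{\det(z_k,x)}=0$$
for $x$ in an open subset of $\ell(t)$. These square roots have distinct branch points, so they are linearly independent. Hence all $g_k$ vanish. □

### 4.3 Proof of Theorem 4.1

By Lemmas 4.3 and 4.5 it remains to treat a component $K$, not a line, all of whose envelopes are hyperplane sections.

Let $h^\perp\cap Q$ be one of them. By (3), $h$ lies on the line joining $x$ to the point of tangency $s(t)$. So the corresponding component of $\chi(t)$ is the line $h\,s(t)$. This line lies in $Q$, so we are in case (L).

If $s'$ were null, all tangent lines of $K$ would pass through $h$, and $K$ would be a line. So $\chi(t)$ consists of two distinct moving lines, which pass through fixed points $p\ne q$ of $Q$. Hence $K=Q\cap p^\perp\cap q^\perp$ is a smooth conic and $\langle p,q\rangle\ne0$. In particular, all components other than lines and conics are complete.

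Every conic in $Q$ has this form, and we call $p,q$ its *vertices*. The discriminant of the two points $s^\pm$ of $x^\perp\cap K$ is a constant multiple of $\langle p,x\rangle\langle q,x\rangle$.

Let $y\in K$ be generic. In a small ball around $y$ the surfaces $p^\perp\cap Q$ and $q^\perp\cap Q$ cross transversally. Small loops $\sigma_p,\sigma_q$ around them commute in their complement. Each loop interchanges $s^+$ and $s^-$, which stay in a small disc around $y$ on $K$.

Apply $(\sigma_p-1)(\sigma_q-1)$ to the trace of an admissible weighting. The complete components contribute a single-valued form, which is annihilated.

Consider the term coming from a point $z(x)$ on a line or conic $K'\ne K$. The only points of $Q$ orthogonal to all of $K$ are $p$ and $q$. So $y^\perp\cap\Sigma\subset\{p,q\}$, and a vertex of $K'$ is orthogonal to $y$ only if it is $p$ or $q$. The term is therefore holomorphic near $y$ outside the two surfaces. It can change along $\sigma_p$ only if $p$ is a vertex of $K'$ or $z(y)=p$, and likewise for $q$.

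These conditions cannot hold for both $p$ and $q$:

- if both are vertices of $K'$, then $K'=K$;
- $z(y)$ cannot equal both $p$ and $q$;
- if one is a vertex of $K'$ and the other lies on $K'$, then $\langle p,q\rangle=0$.

So this term is annihilated as well.

On the two terms of $K$ the operator acts as $2(1-\sigma_p)$. The result is a balanced weighting supported on $s^+$ and $s^-$, which vanishes by Lemma 2.5(a). So the two weights agree, and $K$ is complete by Lemma 4.4. □

## 5 Proof of Theorems 2.1 and 2.2

Case (a) of Lemma 2.4 gives the conclusion of Theorem 2.2. In Möbius geometry it gives a Sauer web, because the spheres in a hyperplane $v^\perp$ are the hyperplanes of Euclidean, spherical or hyperbolic space, according as $v$ is null, timelike or spacelike.

So assume (b). By Theorems 3.1 and 4.1, $C$ has degree $n+1$ and carries a form $\omega$, nonzero on every component, whose trace vanishes on $Q$. This form is rational, except that for $n=3$ it may be a multivalued algebraic form on the lines. Each of its branches on a line occurs in some continuation of the relation, since the map from $Q^\circ$ to the line has irreducible generic fibres.

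**Lemma 5.1.** *The components of $C$ are rational normal curves. The tangent directions of the components through any point are independent. The incidence graph of the components and the singular points has no cycles.*

*Proof.* By (b), a subcurve of degree $e$ has $e$ independent points in a hyperplane that does not contain it. So it spans a projective space of dimension at least $e$. A connected curve of degree $e$ spans at most $\mathbb P^e$, so equality holds for all connected subcurves. For an irreducible curve, equality characterizes rational normal curves. A dependence between the tangents at a point, or a cycle, would give a connected subcurve with a smaller span. □

**Lemma 5.2.** *Let $p\in C$ lie on exactly $k\le n-1$ components. Then every branch of $\omega$ on each of them is meromorphic at $p$, with at most a simple pole. If $k=1$, it is holomorphic at $p$.*

*Proof.* Parametrize these components as $p+t_j\ell_j+O(t_j^2)$, and let $\omega=f_j(t_j)\,dt_j$ on them. Let $x$ be a generic point of $D=p^\perp\cap Q$. The other points of $x^\perp\cap C$ are smooth points of $C$ at which $\omega$ is holomorphic, so their total contribution to the trace is holomorphic near $x$. Hence $\sum_{j=1}^k f_j(t_j)\,dt_j$ is holomorphic near $x$.

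Each $t_j$ is a local equation of $D$, and $t_j/t_1=\langle\ell_1,x\rangle/\langle\ell_j,x\rangle$ on $D$. These $k-1$ ratios are functionally independent on $D$. Otherwise a nonzero homogeneous polynomial in the $k$ independent forms $\langle\ell_j,\cdot\rangle$ would vanish on $D$. The irreducible equation of $D$ would then involve only these forms, although its rank is at least $n>k$.

So $t_1,\ t_2/t_1,\dots,t_k/t_1$ are part of a coordinate system at $x$. Hence there are holomorphic vector fields $\xi_j$ with $\xi_jt_j=t_j$ and $\xi_jt_i=0$ for $i\ne j$. Contracting with $\xi_j$ shows that $t_jf_j(t_j)$ is holomorphic. For $k=1$ contract with $\partial/\partial t_1$ instead. □

Call a point *exceptional* if it lies on at least $n$ components. There is at most one such point, since two would require $2n-1>n+1$ components.

We claim that an exceptional point $p$ exists and lies on all components. Otherwise the forest of Lemma 5.1 has a leaf or an isolated vertex that is a component $K$ without exceptional points. This component contains at most one singular point of $C$. By Lemma 5.2, $\omega$ is a single-valued form on $K\cong\mathbb P^1$ with at most one pole, which is simple. Then $\omega=0$ on $K$, a contradiction.

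Thus $C$ consists of $n+1$ lines through $p$, or of $n-1$ lines and a conic through $p$. The point $p$ and all components are real. On each component $\omega$ is holomorphic away from $p$, so it is the differential of a real polynomial in an affine parameter.

Let the lines be spanned by $p$ and real vectors $\ell_i$, and let the conic, if present, be $\tau^2p-\tau a+b$. Put
$$x_i=\frac{\langle\ell_i,x\rangle}{\langle p,x\rangle},\qquad y=\frac{\langle a,x\rangle}{\langle p,x\rangle},\qquad z=\frac{\langle b,x\rangle}{\langle p,x\rangle}.$$
Since $C$ spans $P(V)$, these are affine coordinates on the complement of $p^\perp$. The leaves of the web are the sections $x_i=\mathrm{const}$ and the level sets of the roots $\tau_\pm$ of $\tau^2-y\tau+z=0$.

The abelian relation says that a polynomial
$$T=\sum_i u_i(x_i)+u(\tau_+)+u(\tau_-)+\mathrm{const}$$
vanishes on $Q$. The terms with $u$ are omitted if there is no conic.

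Let $N$ be the largest degree of the polynomials $u_i,u$. Since $\tau_+^N+\tau_-^N=y^N+{}$terms of lower degree, the leading part of $T$ is a nonzero form $\sum c_ix_i^N+cy^N$. It is divisible by the quadratic part of the equation of $Q$, which has rank at least $3$ and so is irreducible. A sum of $N$-th powers of independent variables either is irreducible or splits into linear factors. Hence $N=2$, and $T=0$ is the equation of $Q$.

*The case of $n+1$ lines.* Here
$$T=\sum_{i=0}^n(\alpha_ix_i^2+\beta_ix_i)+\gamma .$$
Since $Q$ is smooth, at most one $\alpha_i$ vanishes. If $\alpha_i\ne0$, shift $x_i$ so that $\beta_i=0$. Then the vector $\ell_i$ is not null, so we are not in case (L). In signature $(n+1,1)$, shifting and rescaling the coordinates brings $Q$ to one of the forms (1). This is (ii).

*The case of $n-1$ lines and a conic.* Here
$$T=\sum_{i=1}^{n-1}(\alpha_ix_i^2+\beta_ix_i)+\alpha(y^2-2z)+\beta y+\gamma .$$
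Smoothness of $Q$ forces $\alpha$ and all $\alpha_i$ to be nonzero. As before, case (L) is excluded. Shifting the $x_i$ and $\tau$ makes $\beta_i=\beta=0$. In signature $(n+1,1)$ all $\alpha_i$ have the sign of $\alpha$. After rescaling the $x_i$ and writing $x_n=y$, the quadric becomes
$$2z=x_1^2+\dots+x_n^2-\kappa$$
with a constant $\kappa$.

The projection to $(x_1,\dots,x_n)$ is stereographic. It maps the leaves $\tau^2-y\tau+z=0$ to the spheres
$$x_1^2+\dots+x_{n-1}^2+(x_n-\tau)^2=\kappa-\tau^2 .$$
These spheres are real, so $\kappa>0$, and a homothety makes $\kappa=1$. This is (iii).

Thus (b) never occurs in Lie geometry, and in Möbius geometry it leads exactly to the webs (ii) and (iii). Together with Section 2.2 this proves both theorems. □
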